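\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Tm}{T_{\max}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ow}{\overline{W}}
\newcommand{\uw}{\underline{W}}

\begin{document}

\title[The $8\pi$ problem by the maximum principle]
{The $8\pi$ problem of the J\"ager--Luckhaus system by the maximum principle alone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
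We give a short proof of a theorem of Mao, Liu and Li: radial solutions of the
J\"ager--Luckhaus system in the unit disk with mass at most $8\pi$ are global and
bounded, and tend to their mean value exponentially. Beyond local existence, the
proof uses only the weak maximum principle in one space variable. It also yields
the optimal rate of convergence.
\end{abstract}

\maketitle

\section{Introduction}

We consider the J\"ager--Luckhaus system
\begin{equation}\label{JL}
\begin{cases}
u_t=\Delta u-\nabla\cdot(u\nabla v), & x\in\Omega,\ t>0,\\
0=\Delta v-\mu+u, & x\in\Omega,\ t>0,\\
\partial_\nu u=\partial_\nu v=0, & x\in\partial\Omega,\ t>0,\\
u(\cdot,0)=u_0, & x\in\Omega,
\end{cases}
\end{equation}
in the unit disk $\Omega=B_1\subset\mathbb{R}^2$ with outer normal $\nu$, where
\[
m:=\int_\Omega u_0\dd x\qquad\text{and}\qquad \mu:=\frac m\pi .
\]
It was introduced in \cite{JL} as a reduction of the Keller--Segel model
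\cite{KS}, in which cells of density $u$ climb the gradient of a signal $v$ that
they secrete. Our aim is an elementary account of the radial dynamics up to and
including the critical mass $8\pi$.

J\"ager and Luckhaus \cite{JL} proved that small mass leads to global solutions
and that large mass can lead to blow-up. Nagai \cite{Nagai} located the radial
threshold: solutions are bounded when $m<8\pi$, while sufficiently concentrated
data with $m>8\pi$ blow up in finite time. Winkler \cite{Winkler} showed that,
for large mass, radial blow-up occurs even for data arbitrarily close to the
constant state. Local asymptotic stability of constant states has recently been
studied by Wang and Winkler \cite{WW}.

At $m=8\pi$ the outcome depends on the equation for the signal. In the whole
plane, solutions with finite second moment concentrate in infinite time
\cite{BCM,BC}. So do radial solutions in a disk if $-\Delta v=u$ with $v=0$ on
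the boundary \cite{BKLN,KSo}. For global existence at critical mass under
Neumann conditions, see \cite{Horstmann} and the literature discussed there.
Mao, Liu and Li \cite[Theorem~1.1]{MLL} discovered that radial solutions of
\eqref{JL} with critical mass do not concentrate. They proved the following
theorem, with a smaller data-independent exponent in place of $2$.

\begin{theorem}\label{thm}
Let $u_0\in C^0(\overline\Omega)$ be nonnegative and radially symmetric, with
$m\in(0,8\pi]$. Then the classical solution of \eqref{JL} from
Proposition~\ref{prop:local} is global and bounded, and
\begin{equation}\label{main}
\sup_{t>0}\ \e^{2t}\,\|u(\cdot,t)-\mu\|_{L^\infty(\Omega)}<\infty .
\end{equation}
\end{theorem}

One more comparison identifies the best exponent. Let $j=3.83\ldots$ be the
first positive zero of the Bessel function $J_1$.

\begin{corollary}\label{cor}
In \eqref{main} the exponent $2$ may be replaced by $j^2-\mu$. For each
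$m\in(0,8\pi]$, no larger exponent is valid for all data of mass $m$.
\end{corollary}

\begin{remark}
The proof in \cite{MLL}, the only earlier one that we know, has three stages.
Boundedness comes from stationary barriers and heat semigroup estimates.
Convergence comes from the free energy, Schauder estimates, LaSalle's principle
and a sliding argument for the uniqueness of steady states. The rate comes from
weighted $L^1$ estimates and interpolation.

We replace these by two pointwise computations. Explicit barriers that enclose
any positive datum and contract onto the constant state give exponential decay
of the averages of $u-\mu$ over concentric disks (Lemma~\ref{le:barrier}). An
auxiliary function transfers this decay to $u-\mu$ itself
(Lemma~\ref{le:bernstein}). Global existence, boundedness and convergence are
then a single estimate. The uniqueness of radial steady states with
$m\le8\pi$, known from \cite{HL}, becomes a consequence instead of an
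ingredient.
\end{remark}

\begin{remark}
Several ideas are borrowed. Comparison of mass distribution functions goes back
to \cite{JL}, see also \cite{BKLN}, and the average over concentric balls is a
standard unknown, used for instance in \cite{SW}. Our barriers deform the
stationary ones of \cite{MLL}; see Remark~\ref{rem:why}. Kim and Yao \cite{KY}
derived exponential convergence from moving mass barriers in a model with
degenerate diffusion. Decaying barriers with Bessel profiles, as in our proof
of Corollary~\ref{cor}, are used for local stability in \cite{WW}. A
Bernstein-type argument leading from bounded averages to bounded density is due
to Winkler \cite[Lemma~4.1]{Winkler}. What we add is the family
\eqref{barrier} and a short form of that argument which preserves decay rates.
None of these earlier results is used in the proofs.
\end{remark}

Section~\ref{sec:pre} records the equations and the maximum principle.
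Section~\ref{sec:mass} constructs the barriers, and Section~\ref{sec:proof}
proves Theorem~\ref{thm} and Corollary~\ref{cor}.

\section{Preliminaries}\label{sec:pre}

Throughout, $u_0$ is as in Theorem~\ref{thm}, so that $0<\mu\le8$. The only
result on \eqref{JL} that we quote is the standard local theory \cite{CW,WD},
which defines the solution in question; cf.\ \cite[Proposition~2.1]{MLL}.

\begin{proposition}\label{prop:local}
There are $\Tm\in(0,\infty]$ and a radially symmetric classical solution $(u,v)$
of \eqref{JL}, unique among those with $\int_\Omega v(\cdot,t)=0$ and
\begin{align*}
u&\in C^0(\overline\Omega\times[0,\Tm))\cap C^{2,1}(\overline\Omega\times(0,\Tm)),\\
v&\in \textstyle\bigcap_{q>2}L^\infty_{\mathrm{loc}}([0,\Tm);W^{1,q}(\Omega))
\cap C^{2,0}(\overline\Omega\times(0,\Tm)).
\end{align*}
For $0<t<\Tm$, the function $u(\cdot,t)$ is positive on $\overline\Omega$ and has
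mass $m$. If $\Tm<\infty$, then $u$ is unbounded on $\Omega\times(0,\Tm)$.
\end{proposition}

We regard radial functions as functions of $\xi=|x|^2$ without renaming them,
and write
\[
Q:=(0,1)\times(0,\Tm),\qquad X:=C^0([0,1]\times[0,\Tm))\cap C^{2,1}(Q).
\]
The fraction of the mass lying in $B_{\sqrt\xi}$ and the average of $u-\mu$ over
this disk are, respectively,
\[
w(\xi,t):=\frac1\mu\int_0^\xi u(s,t)\dd s
\qquad\text{and}\qquad
z(\xi,t):=\int_0^1u(s\xi,t)\dd s-\mu .
\]
Thus $u,w,z\in X$, $w(0,t)=0$, $w(1,t)=1$, and
\begin{equation}\label{uwz}
\xi z=\mu(w-\xi),\qquad u=\mu w_\xi=\mu+z+\xi z_\xi .
\end{equation}

\begin{lemma}\label{le:equations}
Define
\[
\cP f:=f_t-4\xi f_{\xi\xi}-\mu(f-\xi)f_\xi,\qquad
\cL f:=f_t-4\xi f_{\xi\xi}-(4+\xi z)f_\xi .
\]
Then $4v_\xi=-z$ and
\begin{equation}\label{equations}
\cP w=0,\qquad \cL u=u(u-\mu),\qquad \cL z=4z_\xi+(\mu+z)z\qquad\text{in }Q.
\end{equation}
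\end{lemma}

\begin{proof}
The second equation of \eqref{JL} reads $(4\xi v_\xi)_\xi=\mu-u$, and integrates
to $4v_\xi=-z$. The first one therefore becomes
$u_t=(4\xi u_\xi+\xi zu)_\xi$. Expanding this gives the formula for $\cL u$.
Integrating it over $(0,\xi)$, and noting that $2\xi u_\xi=x\cdot\nabla u$
vanishes at the origin, gives
\[
\mu w_t=\xi z_t=4\xi u_\xi+\xi zu .
\]
By \eqref{uwz}, this is both the equation for $w$ and the equation for $z$.
\end{proof}

The weak maximum principle is needed in the following form.

\begin{lemma}\label{le:max}
Let $D\in X$ satisfy $D_t\le4\xi D_{\xi\xi}+bD_\xi+uD$ in $Q$ for some function
$b\colon Q\to\mathbb{R}$. If $D\le0$ for $t=0$ and for $\xi\in\{0,1\}$, then
$D\le0$ in $Q$.
\end{lemma}

\begin{proof}
Fix $T\in(0,\Tm)$ and $\lambda>\max_{[0,1]\times[0,T]}u$. A positive maximum of
$\e^{-\lambda t}D$ over $[0,1]\times[0,T]$ would be attained in
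$(0,1)\times(0,T]$. There $D_\xi=0$, $D_{\xi\xi}\le0$ and $D_t\ge\lambda D>uD$,
a contradiction.
\end{proof}

\section{Convergence of the mass distribution function}\label{sec:mass}

In this section we prove the following explicit estimate.

\begin{proposition}\label{prop:mass}
Assume that $u_0>0$ on $\overline\Omega$, and let $A:=2\max u_0/\min u_0$. Then
\begin{equation}\label{massdecay}
|w(\xi,t)-\xi|\le A\e^{-2t}\xi(1-\xi)
\qquad\text{for all }(\xi,t)\in[0,1]\times[0,\Tm).
\end{equation}
\end{proposition}

We compare $w$ with functions of the form
\begin{equation}\label{barrier}
W=\frac{\xi}{y},\qquad y(\xi,t):=1-\eps(t)(1-\xi)\Big(1-\frac{k(t)\xi}2\Big).
\end{equation}
The upper barrier $\ow$ and the lower barrier $\uw$ correspond to the choices
\[
\ow:\quad \eps=\frac{A}{A+\e^{2t}},\quad k=1-\eps;
\qquad\qquad
\uw:\quad \eps=-A\e^{-2t},\quad k=1 .
\]
In both cases
\begin{equation}\label{common}
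0<k\le1,\qquad y\ge k,\qquad \eps'=-2k\eps,\qquad |\eps|=kA\e^{-2t},
\end{equation}
and $W$ is smooth on $[0,1]\times[0,\infty)$ with $W(0,t)=0$ and $W(1,t)=1$.

\begin{lemma}\label{le:barrier}
We have $\cP\ow\ge0\ge\cP\uw$ in $(0,1)\times(0,\infty)$.
\end{lemma}

\begin{proof}
In view of the sign of $\eps$, the claim is that $\cP W/\eps\ge0$ in both cases.
From
\begin{gather*}
W_t=-\frac{\xi y_t}{y^2},\qquad
W_\xi=\frac{y-\xi y_\xi}{y^2},\qquad
W_{\xi\xi}=-\frac{\xi y_{\xi\xi}}{y^2}-\frac{2y_\xi}{y}W_\xi,\qquad
W-\xi=\frac{\xi(1-y)}y,\\
y_\xi=\eps\Big(1+\frac k2-k\xi\Big),\qquad y_{\xi\xi}=-\eps k,
\end{gather*}
we get
\begin{equation}\label{PW}
\frac{y^2}{\eps\xi}\,\cP W=\frac{y-\xi y_\xi}{y}\,S-4k\xi-\frac{y_t}{\eps},
\qquad\text{where } S:=\frac{8y_\xi-\mu(1-y)}{\eps}.
\end{equation}
Since $\mu\le8$ and $k\le1$,
\begin{equation}\label{S}
\begin{aligned}
S&\ge8\Big(1+\frac k2-k\xi\Big)-8(1-\xi)\Big(1-\frac{k\xi}2\Big)\\
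&=4(2-k)\xi+4k(1-\xi^2)\ \ge\ 4\big(\xi+k(1-\xi^2)\big).
\end{aligned}
\end{equation}
By \eqref{PW}, it is enough to check the two inequalities
\begin{equation}\label{two}
\frac{y-\xi y_\xi}{y}\,S\ge4k\qquad\text{and}\qquad\frac{y_t}\eps\le4k(1-\xi).
\end{equation}

For $\uw$ we have $k=1$ and $y_\xi<0$, and $S\ge4$ by \eqref{S}. This gives the
first inequality. The second holds because $y_t/\eps=(1-\xi)(2-\xi)$.

For $\ow$ we have $0<\eps=1-k<1$, whence
\begin{equation}\label{yupper}
y=\xi+k(1-\xi)\Big(1+\frac{\eps\xi}2\Big)\le\xi+k(1-\xi^2).
\end{equation}
So $S\ge4y$ by \eqref{S}, while $y-\xi y_\xi=k+\eps k\xi^2/2\ge k$. This gives the
first inequality in \eqref{two}. Differentiating the identity in \eqref{yupper}
with $k'=-\eps'=2k\eps$ gives the second:
\[
\frac{y_t}\eps=k(1-\xi)\big(2+(\eps-k)\xi\big)\le3k(1-\xi).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:mass}]
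At $t=0$, the quotients $w/\xi$ and $(1-w)/(1-\xi)$ are both averages of
$u_0/\mu$, so their ratio lies in $[2/A,A/2]$. As $\xi/w-\xi=\xi(1-w)/w$, this
means that
\[
\frac2A(1-\xi)\le\frac{\xi}{w(\xi,0)}-\xi\le\frac A2(1-\xi)
\qquad\text{for }\xi\in(0,1).
\]
Also at $t=0$, we have $y-\xi\le\frac2A(1-\xi)$ for $\ow$, by \eqref{yupper} and
$k(0)=1/(A+1)$, and $y-\xi\ge\frac A2(1-\xi)$ for $\uw$, by \eqref{barrier}.
Hence $\uw\le w\le\ow$ initially. The three functions coincide at $\xi=0$ and at
$\xi=1$.

For either barrier $W$, the equation $\cP w=0$ shows that $D=w-W$ solves
\[
D_t-4\xi D_{\xi\xi}-\mu(W-\xi)D_\xi-uD=-\cP W .
\]
By Lemma~\ref{le:barrier}, we may apply Lemma~\ref{le:max} to $w-\ow$ and to
$\uw-w$, and obtain $\uw\le w\le\ow$ in $Q$. Finally, \eqref{common} shows that
both barriers satisfy
\[
|W-\xi|=\frac{\xi\,|1-y|}{y}\le\frac{|\eps|}{k}\,\xi(1-\xi)
=A\e^{-2t}\xi(1-\xi).\qedhere
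\]
\end{proof}

\begin{remark}\label{rem:why}
With $k=0$ and constant $\eps$, the functions $mW$ are the stationary barriers
of \cite{MLL}. At critical mass they cannot simply be set in motion: if $k=0$
and $\mu=8$, the right-hand side of \eqref{PW} equals $\eps'/\eps$ at $\xi=0$,
which forbids $|\eps|$ to decrease. The factor $1-k\xi/2$ creates a margin $4k$
at that point. The choice $k=1-\eps$ lets this correction fade as
$\eps\nearrow1$, so that $\ow$ still dominates arbitrarily concentrated data.
\end{remark}

\section{Boundedness and exponential convergence. Proof of Theorem~\ref{thm}}
\label{sec:proof}

It remains to pass from the averages of $u-\mu$ to its values.

\begin{lemma}\label{le:bernstein}
Suppose that $|z|\le B\e^{-\ell t}(1-\xi)$ on $[0,1]\times[0,\Tm)$ for some
$B,\ell>0$. Then $\e^{\ell t}(u-\mu)$ is bounded on $[0,1]\times[0,\Tm)$.
\end{lemma}

\begin{proof}
Put $p:=\e^{\ell t}(u-\mu)$ and $q:=\e^{\ell t}z$. By \eqref{uwz} and
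\eqref{equations},
\[
\xi q_\xi=p-q,\qquad \cL p=(\ell+u)p,\qquad \cL q=(\ell+\mu+z)q+4q_\xi .
\]
Fix a sign and let $G:=\pm p+q^2\in X$. Since
$\cL(q^2)=2q\,\cL q-8\xi q_\xi^2$, we find
\[
\cL G=\pm(\ell+u)p+2(\ell+\mu+z)q^2-\frac8\xi(p-q)(p-2q)\qquad\text{in }Q.
\]
Here $|z|\le|q|\le B$ and $0<u\le8+|p|$. At points where $|p|\ge2B$, it follows
that
\[
\cL G\le(\ell+8+|p|)\,|p|+2(\ell+8+B)B^2-8(|p|-2B)^2 .
\]
The right-hand side is a quadratic polynomial in $|p|$ with leading coefficient
$-7$. We can therefore fix $N\ge2B+\|u_0-\mu\|_{L^\infty(\Omega)}$ such that
$\cL G<0$ at every point of $Q$ where $|p|>N$.

Let $T\in(0,\Tm)$ and consider a point at which $G$ attains its maximum over
$[0,1]\times[0,T]$. We claim that $|p|\le N$ there. If the point lies in
$(0,1)\times(0,T]$, this holds because $\cL G\ge0$ at such a maximum. If $t=0$,
it holds by the choice of $N$. If $\xi\in\{0,1\}$, then even $|p|\le B$, because
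$p(\cdot,t)$ is the derivative of $\xi q=\mu\e^{\ell t}(w-\xi)\in C^1([0,1])$ and
$|\xi q|\le B\xi(1-\xi)$. Consequently $\pm p\le G\le N+B^2$ on
$[0,1]\times[0,T]$, and this bound does not depend on $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
For any $t_0\in(0,\Tm)$, the solution is bounded up to time $t_0$, and
$u(\cdot,t_0)$ is positive with mass $m$. After shifting time we may thus assume
that $u_0>0$ on $\overline\Omega$. Proposition~\ref{prop:mass} and \eqref{uwz}
give $|z|\le\mu A\e^{-2t}(1-\xi)$. By Lemma~\ref{le:bernstein},
$\e^{2t}(u-\mu)$ is bounded on $[0,1]\times[0,\Tm)$. Hence $u$ is bounded,
$\Tm=\infty$ by Proposition~\ref{prop:local}, and \eqref{main} holds. Since
$4v_\xi=-z$ and $v$ has mean zero, $v$ and $\nabla v$ are $O(\e^{-2t})$ as well.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Again we may assume that $u_0>0$. By \eqref{equations}, $R:=w-\xi$ solves
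\[
R_t=4\xi R_{\xi\xi}+uR .
\]
The function $\varphi(\xi):=\sqrt\xi\,J_1(j\sqrt\xi)$ satisfies
$-4\xi\varphi''=j^2\varphi$. It is positive in $(0,1)$ and vanishes at both
endpoints, where $\varphi'=\frac j2J_0(j\sqrt\xi)$ is nonzero. Thus $\varphi$ lies
between two positive multiples of $\xi(1-\xi)$. By Theorem~\ref{thm}, the
continuous function $\delta(t):=\|u(\cdot,t)-\mu\|_{L^\infty(\Omega)}$ is
integrable over $(0,\infty)$. The functions
\[
\Phi_\pm:=\varphi(\xi)\exp\Big(-(j^2-\mu)t\pm\int_0^t\delta(s)\dd s\Big)
\]
satisfy $(\partial_t-4\xi\partial_\xi^2-u)\Phi_\pm=(\mu\pm\delta-u)\Phi_\pm$, so
$\Phi_+$ is a supersolution and $\Phi_-$ a subsolution of the equation for $R$.

By \eqref{massdecay}, $|R(\cdot,0)|\le c\varphi$ for some $c>0$, and
Lemma~\ref{le:max} gives $|R|\le c\Phi_+$. Since $z=\mu R/\xi$,
Lemma~\ref{le:bernstein} applies with $\ell=j^2-\mu$. This proves the first
assertion.

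For the second, take $u_0(x)=\mu\big(1+\frac12J_0(j|x|)\big)>0$. This datum has
mass $m$, and $R(\cdot,0)=\varphi/j$. Lemma~\ref{le:max} gives $R\ge\Phi_-/j$. As
$\mu R\le\delta$, we conclude that $\inf_{t>0}\e^{(j^2-\mu)t}\delta(t)>0$.
\end{proof}

\end{document}
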